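\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}


\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\CLO}{C_{\text{\tiny\ref{l: LO}}}}
\newcommand{\Cone}{C_{\text{\tiny\ref{l: single}}}}
\newcommand{\CB}{C_{\text{\tiny B}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\vol}{vol}

\title[Singularity of Bernoulli matrices: a short proof]
{A short proof of Tikhomirov's theorem on random Bernoulli matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tikhomirov proved that an $n\times n$ matrix of independent uniform signs is singular
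with probability $(1/2+o_n(1))^n$. We give a short self-contained proof of his theorem in its
full form, a small ball estimate for the smallest singular value of a shifted Bernoulli($p$) matrix.
\end{abstract}

\maketitle

\section{Introduction}

Pick $n$ vertices of the cube $\{-1,1\}^n$ independently and uniformly at random.
How often do they fail to span $\R^n$?

Let $M_n$ be the matrix having these vertices as columns, and let $P_n$ be the probability that it is singular.
The first two columns coincide with probability $2^{-n}$, so $P_n\geq 2^{-n}$.
In the other direction, J.~Koml\'os \cite{Komlos} proved that $P_n\to0$, and
J.~Kahn, J.~Koml\'os and E.~Szemer\'edi \cite{KKS} proved that the decay is exponential.
The base of the exponential was lowered to $3/4$ by T.~Tao and V.~Vu \cite{TV1,TV2},
and to $1/\sqrt2$ by J.~Bourgain, V.~Vu and P.~Wood \cite{BVW}.
K.~Tikhomirov \cite{Tik} reached the correct value,
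\begin{equation}\label{eq: rate}
P_n=\Big(\frac12+o_n(1)\Big)^n,
\end{equation}
as a consequence of the following theorem. Here $B_n(p)$ is an $n\times n$ matrix whose entries are independent
and equal $1$ with probability $p$ and $0$ otherwise, $1_n=(1,\dots,1)^\top$, and $s_{\min}$
is the smallest singular value.

\begin{theoremA}[Tikhomirov]
Fix $p\in(0,1/2]$ and $\varepsilon>0$. One can choose $n_{p,\varepsilon}$ and $C_{p,\varepsilon}$ so that
$$\Prob\big\{s_{\min}(B_n(p)+s\,1_n1_n^\top)\leq t/\sqrt n\big\}
\leq(1-p+\varepsilon)^n+C_{p,\varepsilon}\,t$$
whenever $n\geq n_{p,\varepsilon}$, $s\in[-1,0]$ and $t>0$.
\end{theoremA}

To get \eqref{eq: rate}, note that $M_n$ is distributed as $2B_n(1/2)-1_n1_n^\top$ and let $t\to0$.

More precise results have been found since. V.~Jain, A.~Sah and M.~Sawhney \cite{JSS} determined the
asymptotics of the singularity probability for finitely supported distributions which are not uniform on their support.
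X.~Hu, Z.~Song and X.~Wu \cite{HSW} treated the uniform ones, showing in particular that
$P_n=(2+o_n(1))n^22^{-n}$. For the matrix $M_n$, S.~Gong \cite{Gong} obtained the bound of Theorem~A
with coefficient $1$ in front of $t$.

Our aim is a simple proof of Theorem~A for the whole range of $p$, $s$ and $t$; we do not recover these refinements.
The proof occupies Sections~\ref{s: prelim}--\ref{s: main}.
It assumes no result from random matrix theory or Littlewood--Offord theory,
and the references in those sections serve only as attribution.

\section{Proof strategy}\label{s: strategy}

Following M.~Rudelson and R.~Vershynin \cite{RV} (see also \cite{LPRT}), one bounds $s_{\min}$ by first
disposing of vectors whose mass sits on few coordinates, and then studying the scalar product of one column with
a vector $Y$ normal to the other columns. The difficulty is to show that this scalar product is as anticoncentrated
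as a Gaussian variable, up to a constant factor, on all scales down to $(1-p+\varepsilon)^n$.
The method of \cite{Tik}, called {\it inversion of randomness}, is to look at the largest scale where this fails
(the {\it threshold} of $Y$) and to prove that vectors with such a threshold are superexponentially rare.
A first moment bound, which can afford to lose any factor $C^n$, then excludes them. We keep this plan.

In \cite{Tik}, rarity is proved for points of lattice boxes. The coefficients of a random sum are exposed one at a time,
and the spikes of its distribution are removed by a rough estimate followed by an iterated $\ell_2$--decrement argument.
The normal vector is brought into one of the boxes by randomized rounding and a permutation of coordinates.
The paper \cite{JSS} builds on this method.

Hu, Song and Wu introduced a Fourier approach. They remove the low frequencies from the characteristic function
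of the sum, and bound a high even moment of what remains with respect to random coefficients.
Expanding the moment produces sets of approximate linear relations among the frequencies, which they classify
by dimension and density and then count. Gong runs this argument with Gaussian coefficients and a Gaussian
form of inversion of randomness. He sorts the contributions by the number of linear relations, and
treats frequencies up to $e^{cn}$ separately, through the least common denominator of \cite{RV}.
(Our comparison with these two papers is based on the outlines in \cite[Section~2]{HSW} and \cite[Section~1.5]{Gong}.
Both prove finer estimates than ours, for uniform distributions.)

\medskip

We use the high moment of \cite{HSW} and the Gaussian coefficients of \cite{Gong}.
Our main point is that the moment can be estimated, for all high frequencies at once,
without classifying or counting any relations. To state the estimate, fix $p\in(0,1/2]$ and $s\in[-1,0]$, and put $q:=1-p$.
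Let $\xi,\xi_1,\xi_2,\dots$ be independent variables equal to $s$ with probability $q$
and to $s+1$ with probability $p$. For a vector $x$ of any dimension and for $t>0$, set
$$S_x:=\sum_j\xi_jx_j,\qquad \varphi_x(\theta):=\Exp\, e^{\ii\theta S_x},\qquad
\rho_t(x):=\Exp\,\frac{1}{1+S_x^2/t^2}.$$
The quantity $\rho_t(x)$ will be our substitute for the small ball probability $\Prob\{|S_x|\leq t\}$.
The Fourier transform of $\frac t2e^{-t|\theta|}$ is the Poisson kernel $(1+w^2/t^2)^{-1}$, so
\begin{equation}\label{eq: fourier}
\rho_t(x)=\frac t2\int_\R e^{-t|\theta|}\varphi_x(\theta)\,d\theta.
\end{equation}
If a fixed proportion of the coordinates of $x\in\R^n$ have modulus at least $1$, the frequencies $|\theta|<1$
contribute $O(n^{-1/2})$ to the integral, which is the desired order. It remains to control
$$R_t(x):=\int_{|\theta|\geq1}e^{-t|\theta|}\varphi_x(\theta)\,d\theta,$$
a real number since $\varphi_x(-\theta)=\overline{\varphi_x(\theta)}$.

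\begin{theoremB}
Let $G$ be a standard Gaussian vector in $\R^n$, let $k$ be an even integer with $2\leq k\leq n/4$,
and let $t\geq q^{n-4k}$. Then
$$\Exp\,R_t(G)^k\leq(\CB/k)^k,$$
where $\CB$ depends only on $p$.
\end{theoremB}

With $k$ a small multiple of $n$, this gives $\Prob\{R_t(G)\geq n^{-1/2}\}\leq n^{-cn}$.
The moment is a weighted integral of $\psi(\theta)^n$, where $\psi(\theta)=\Exp\exp(-S_\theta^2/2)$, over those $\theta\in\R^k$
with all $|\theta_i|\geq1$. Much as one treats minor arcs in the circle method, we write
$$\psi^n=\psi^{3k}\cdot\psi^{n-3k},$$
bound the first factor pointwise, and integrate the second over all of $\R^k$.
The pointwise bound $\psi\leq C/\sqrt k$ is the Littlewood--Offord inequality, with the frequencies
in the role of coefficients. The integral is at most $(8\sqrt k)^k$ by Gram--Schmidt orthogonalization
and an observation of A.~Odlyzko \cite{Odlyzko}.

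The second simplification is in the passage from Theorem~B to the normal vector.
Because the Poisson kernel varies slowly, one application of Markov's inequality shows that $\rho_t$ stays
within a factor $4$ of $\rho_t(Y)$ on most of the cube of side $t/\sqrt n$ centered at $Y$.
A bad normal vector thus produces a set of bad almost normal vectors of substantial volume, and Fubini's theorem
shows that this is unlikely. The same volume bound disposes of the vectors whose mass sits on few coordinates.
As a result we need no nets, no lattice approximation and no bound on the spectral norm.

\section{Preliminaries}\label{s: prelim}

We keep the notation of Section~\ref{s: strategy}. Constants labelled by the number of a lemma depend only on $p$.
``For large $n$'' means that $n$ exceeds a bound depending only on $p$ and on those of the parameters
$\varepsilon,\delta,K$ which appear in the statement. Nothing depends on $s$.
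We write $\vol$ for Lebesgue measure and $w_+$ for $\max(w,0)$.
Throughout, $A$ is an $(n-1)\times n$ matrix whose entries are independent copies of $\xi$.

Note that $|\xi|\leq1$, and that $\xi$ falls into any open interval of length $1$ with probability at most $q$.
The function $\rho_t(x)$ is non-decreasing in $t$, and
\begin{equation}\label{eq: small ball}
\Prob\{|S_x|\leq t\}\leq2\rho_t(x).
\end{equation}
Since $|\Exp\, e^{\ii w\xi}|^2=1-4pq\sin^2(w/2)$ and $q\geq1/2$, we also have
\begin{equation}\label{eq: char}
|\varphi_x(\theta)|\leq\exp\Big(-p\sum_j\sin^2(\theta x_j/2)\Big).
\end{equation}
We will combine this with the inequality $|\sin(w/2)|\geq|w|/\pi$, valid for $|w|\leq\pi$.

The first lemma is the classical Fourier form \cite{Esseen,Halasz} of the Erd\H os--Littlewood--Offord inequality \cite{Erdos}.

\begin{lemma}\label{l: LO}
If at least $\ell>0$ coordinates of $x$ have modulus at least $1$, then
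$$\int_\R e^{-|\theta|}\,|\varphi_x(\theta)|\,d\theta\leq\frac{\CLO}{\sqrt\ell}.$$
\end{lemma}
\begin{proof}
Let $J:=\{j:|x_j|\geq1\}$. By \eqref{eq: char} and the inequality of arithmetic and geometric means,
$|\varphi_x|$ is at most the average over $j\in J$ of the functions
$f_j(\theta):=\exp(-p|J|\sin^2(\theta x_j/2))$.
Each $f_j$ has period $2\pi/|x_j|\leq2\pi$, and its mean over a period is at most
$\frac1{2\pi}\int_\R e^{-p\ell w^2/\pi^2}dw\leq(p\ell)^{-1/2}$.
Its integral over any interval of length $2\pi$ is therefore at most $4\pi(p\ell)^{-1/2}$.
Partition $\R$ into such intervals and sum, using the geometric decay of $e^{-|\theta|}$.
\end{proof}

The base $q$ in Theorem~A comes from the next two lemmas.

\begin{lemma}\label{l: single}
For all $x\neq0$ and $t>0$ we have $\rho_t(x)\leq q+\Cone\,t^2/\|x\|_2^2$.
\end{lemma}
\begin{proof}
By homogeneity, assume $\|x\|_2=1$. Put $r:=\sqrt p/12$. We show that $\rho_t(x)\leq q+4t^2/r^2$,
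and may assume $t\leq r$. If $|x_j|>r$ for some $j$, condition on all the variables except $\xi_j$.
One of the two possible values of $S_x$ has modulus greater than $r/2$, and the other has probability at most $q$,
which gives the bound. If $\|x\|_\infty\leq r$, then \eqref{eq: char} gives
$|\varphi_x(\theta)|\leq e^{-p\theta^2/\pi^2}$ for $|\theta|\leq\pi/r$, so by \eqref{eq: fourier}
\[
\rho_t(x)\leq\rho_r(x)\leq\frac r2\cdot\frac{\pi^{3/2}}{\sqrt p}+e^{-\pi}<\frac12\leq q.\qedhere
\]
\end{proof}

The following is a quantitative version of the observation from \cite{Odlyzko}.

\begin{lemma}\label{l: odlyzko}
Let $1\leq k\leq m$, let $H\subset\R^m$ be a subspace of dimension less than $k$, and let $X=(\xi_1,\dots,\xi_m)$. Then
$$\Prob\big\{\dist(X,H)<1/(2\sqrt k)\big\}\leq q^{m-k}.$$
\end{lemma}
\begin{proof}
Take a matrix whose columns form a basis of $H$, and a set $I$ of $\dim H$ rows for which the corresponding minor
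has the largest modulus ($I=\emptyset$ if $H=\{0\}$). By Cramer's rule, each row $j\notin I$ is a combination of the rows
$i\in I$ with coefficients $a_{ji}\in[-1,1]$. In terms of the standard basis, this says that
$e_j-\sum_{i\in I}a_{ji}e_i$ is orthogonal to $H$. This vector has norm at most $\sqrt k$, so the event in question implies
$$\Big|\xi_j-\sum_{i\in I}a_{ji}\xi_i\Big|<\frac12\quad\mbox{for all }j\notin I.$$
Given $(\xi_i)_{i\in I}$, these are at least $m-k$ independent events, each of probability at most $q$.
\end{proof}

Next comes the estimate which takes the place of a union bound over a net.
For $h>0$, let $u_h$ be uniformly distributed on the cube $[-h/2,h/2]^n$; the symbols $\Prob_u$ and $\Exp_u$ refer to this vector alone.
Its coordinates are independent and centered, so
\begin{equation}\label{eq: cube}
\Exp_u\langle v,u_h\rangle^2\leq nh^2/12\quad\mbox{for all }v\in[-1,1]^n.
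\end{equation}
Say that a point $y$ is {\it $h$--surrounded} by a Borel set $D\subset\R^n$ if $\Prob_u\{y+u_h\in D\}\geq1/2$.
Our use of \eqref{eq: cube} is a continuous analogue of the random rounding of G.~Livshyts \cite{Livshyts};
a passage from sets of small measure to null vectors is also made in \cite{Gong}.

\begin{lemma}\label{l: volume}
Let $D\subset\R^n$ be a non-random Borel set and let $h,t>0$. The probability that $\|Ay\|_2\leq nh$
for some point $y$ which is $h$--surrounded by $D$ is at most
$$3\exp(4n^2h^2/t^2)\,h^{-n}\int_D\rho_t(x)^{n-1}\,dx.$$
\end{lemma}
\begin{proof}
Put $Z:=\int_D\exp(-\|Ax\|_2^2/t^2)\,dx$. The rows of $A$ are independent and $e^{-w}\leq1/(1+w)$ for $w\geq0$, so
$\Exp Z\leq\int_D\rho_t(x)^{n-1}dx$.

Now fix a realization of $A$ for which a point $y$ as in the statement exists. By \eqref{eq: cube},
$\Exp_u\|Au_h\|_2^2\leq n^2h^2/12$, so $\Prob_u\{\|Au_h\|_2>nh\}\leq1/12$.
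Hence, with $\Prob_u$--probability at least $1/2-1/12>1/3$, the point $x=y+u_h$ lies in $D$ and satisfies $\|Ax\|_2\leq2nh$.
Thus $Z\geq\frac13h^n\exp(-4n^2h^2/t^2)$ for this realization, and Markov's inequality for $Z$ finishes the proof.
\end{proof}

Call a non-zero vector $y\in\R^n$ {\it $\delta$--spread} if at least $\delta^2n$ of its coordinates satisfy
$|y_j|\geq\delta\|y\|_2/\sqrt n$. The remaining vectors play the role of the compressible vectors of \cite{RV}.

\begin{prop}\label{p: spread}
For every $\varepsilon>0$ there is $\delta=\delta(p,\varepsilon)\in(0,1)$ such that, for large $n$,
$$\Prob\big\{\|Ay\|_2\leq1\mbox{ for some unit vector $y$ which is not $\delta$--spread}\big\}\leq(q+\varepsilon)^n.$$
\end{prop}
\begin{proof}
Choose $a\in(0,1)$ with $e^{8a}(q+4\Cone a^2)<q+\varepsilon$, and put $\delta:=a^4$ and $h:=a^2/\sqrt n$.
Let $y$ be a unit vector which is not $\delta$--spread. Its coordinates of modulus less than $\delta/\sqrt n$ contribute at most
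$\delta\sqrt n$ to $\|y\|_1$, and by the Cauchy--Schwarz inequality so do the others. Thus $\|y\|_1\leq2\delta\sqrt n=2a^2nh$.
Since also $\|u_h\|_2\leq1/2$, the point $y+u_h$ always belongs to
$$D:=\Big\{x\in\R^n:\;\|x\|_2\geq1/2,\;\;\sum_j(|x_j|-h/2)_+\leq2a^2nh\Big\}.$$
Bounding the indicator of the second condition by an exponential, we get
$$\vol D\leq e^{2an}\bigg(\int_\R\exp\Big(-\frac{(|w|-h/2)_+}{ah}\Big)\,dw\bigg)^n
=e^{2an}(h+2ah)^n\leq e^{4an}h^n.$$
By Lemma~\ref{l: single}, $\rho_a\leq q+4\Cone a^2$ on $D$. For large $n$ we have $nh\geq1$, so Lemma~\ref{l: volume}
with $t=a$ bounds the probability by $3e^{4a^2n+4an}(q+4\Cone a^2)^{n-1}$.
By the choice of $a$, this is at most $(q+\varepsilon)^n$ for large $n$.
\end{proof}

\section{Gaussian averaging}\label{s: averaging}

This section proves Theorem~B. We first record the consequence which will be used later.

\begin{cor}\label{c: rare}
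For every $\varepsilon\in(0,p)$ there is $c=c(p,\varepsilon)>0$ such that, for every $K\geq1$, for large $n$,
and for all $t\geq(q+\varepsilon)^n$,
$$\vol\big\{x\in\R^n:\;\|x\|_2\leq K\sqrt n,\;\;R_t(x)\geq n^{-1/2}\big\}\leq n^{-cn}.$$
\end{cor}
\begin{proof}
Define $\alpha\in(0,1/4)$ by $q^{1-4\alpha}=q+\varepsilon$ and put $k:=2\lfloor\alpha n/2\rfloor$, so that $t\geq q^{n-4k}$.
On the ball of radius $K\sqrt n$, the density of $G$ is at least $(2\pi e^{K^2})^{-n/2}$.
By Markov's inequality and Theorem~B, the volume is at most
$$(2\pi e^{K^2})^{n/2}\Big(\frac{\CB\sqrt n}{k}\Big)^k=\exp\Big(-\frac\alpha2\,n\log n+O_{p,\varepsilon,K}(n)\Big).$$
We may take $c:=\alpha/3$.
\end{proof}

For $\theta\in\R^k$, put $\psi(\theta):=\Exp\exp(-S_\theta^2/2)$.
If $W_m$ is an $m\times k$ matrix of independent copies of $\xi$, then independence of its rows gives
\begin{equation}\label{eq: psi}
\psi(\theta)^m=\Exp\exp\big(-\|W_m\theta\|_2^2/2\big).
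\end{equation}

\begin{lemma}\label{l: mean value}
If $1\leq k\leq m$ and $t\geq q^{m-k}$, then
$$\int_{\R^k}e^{-t\|\theta\|_1}\,\psi(\theta)^m\,d\theta\leq(8\sqrt k)^k.$$
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_k$ be the columns of $W_m$, and let $d_i:=\dist(X_i,\spn\{X_l:l<i\})$.
Let $v_1,\dots,v_k$ be the normalized Gram--Schmidt vectors of this sequence, with $v_i:=0$ when $d_i=0$. Then
$$\|W_m\theta\|_2^2=\sum_{i=1}^k\langle W_m\theta,v_i\rangle^2
=\sum_{i=1}^k\Big(d_i\theta_i+\sum_{l>i}\langle X_l,v_i\rangle\,\theta_l\Big)^2.$$
For every $\lambda\in\R$, dropping one or the other factor of the integrand shows that
$$\int_\R e^{-t|w|}\,e^{-(d_iw+\lambda)^2/2}\,dw\leq T_i:=\min\Big(\frac2t,\frac{\sqrt{2\pi}}{d_i}\Big),$$
where $T_i=2/t$ if $d_i=0$. Integrating over $\theta_1$, then over $\theta_2$, and so on, we obtain
$$\int_{\R^k}e^{-t\|\theta\|_1}\exp\big(-\|W_m\theta\|_2^2/2\big)\,d\theta\leq T_1\cdots T_k.$$
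Each $T_i$ is determined by $X_1,\dots,X_i$, and by Lemma~\ref{l: odlyzko}
$$\Exp(T_i\mid X_1,\dots,X_{i-1})\leq2\sqrt{2\pi k}+\frac2t\,q^{m-k}\leq8\sqrt k.$$
Hence $\Exp\,T_1\cdots T_k\leq(8\sqrt k)^k$, and the lemma follows from \eqref{eq: psi}.
\end{proof}

\begin{proof}[Proof of Theorem~B]
For $x\in\R^n$ and $\theta\in\R^k$, independence of the columns of $W_n$ gives
$\prod_{i=1}^k\varphi_x(\theta_i)=\Exp\, e^{\ii\langle x,W_n\theta\rangle}$.
Substitute $x=G$, with $G$ independent of $W_n$, and average over $G$ first. By \eqref{eq: psi},
$$\Exp\prod_{i=1}^k\varphi_G(\theta_i)=\Exp\exp\big(-\|W_n\theta\|_2^2/2\big)=\psi(\theta)^n.$$
The weight $e^{-t\|\theta\|_1}$ is integrable, so Fubini's theorem yields
$$\Exp\,R_t(G)^k=\int_\Omega e^{-t\|\theta\|_1}\,\psi(\theta)^n\,d\theta,\qquad
\Omega:=\{\theta\in\R^k:\;|\theta_i|\geq1\mbox{ for all }i\}.$$
For $\theta\in\Omega$, Lemma~\ref{l: LO} applies to the vector $\theta$ itself, with $\ell=k$.
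Since $e^{-w^2/2}/\sqrt{2\pi}\leq e^{-|w|}$, it gives
$$0\leq\psi(\theta)=\frac1{\sqrt{2\pi}}\int_\R e^{-w^2/2}\,\varphi_\theta(w)\,dw\leq\frac{\CLO}{\sqrt k}.$$
We use this bound for $3k$ of the $n$ factors $\psi(\theta)$, and Lemma~\ref{l: mean value} with $m=n-3k$ for the rest:
\[
\Exp\,R_t(G)^k\leq\Big(\frac{\CLO}{\sqrt k}\Big)^{3k}(8\sqrt k)^k=\Big(\frac{8\CLO^3}{k}\Big)^k.\qedhere
\]
\end{proof}

\section{Proof of Theorem~A}\label{s: main}

To combine Corollary~\ref{c: rare} with Lemma~\ref{l: volume}, we need to know that a small random
perturbation changes $\rho_t$ only by a bounded factor.

\begin{lemma}\label{l: stable}
Let $y\in\R^n$, $t>0$ and $h=t/\sqrt n$. Then
$$\Prob_u\big\{\rho_t(y)/4\leq\rho_t(y+u_h)\leq4\rho_t(y)\big\}\geq11/12.$$
\end{lemma}
\begin{proof}
Write $u=u_h$ and $\kappa(w):=1+w^2/t^2$. Let $\widetilde\Exp$ denote expectation with respect to the law of
$(\xi_1,\dots,\xi_n)$ reweighted by the probability density $1/(\rho_t(y)\kappa(S_y))$, which does not depend on $u$. Then
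$$\frac{\rho_t(y+u)}{\rho_t(y)}=\widetilde\Exp\,\frac{\kappa(S_y)}{\kappa(S_y+S_u)}.$$
By the elementary inequality $\kappa(v\pm w)\leq2\kappa(v)\kappa(w)$ (Peetre's inequality), the fraction on the right lies between
$1/(2\kappa(S_u))$ and $2\kappa(S_u)$. By Jensen's inequality, its expectation lies between
$1/(2F(u))$ and $2F(u)$, where $F(u):=\widetilde\Exp\,\kappa(S_u)\geq1$.
Finally, \eqref{eq: cube} gives $\Exp_u(F(u)-1)\leq1/12$, so $F(u)\leq2$ with probability at least $11/12$.
\end{proof}

We can now treat the normal vector. The scale $t$ selected in the next proof is the counterpart of the threshold of \cite{Tik}.

\begin{prop}\label{p: normal}
Let $\delta\in(0,1)$ and $\varepsilon\in(0,p)$, and put $L:=2+2e\CLO/\delta$.
For large $n$, with probability at least $1-2^{-n}$, every $\delta$--spread vector $y\in\ker A$
with $\|y\|_2=2\sqrt n/\delta$ satisfies
\begin{equation}\label{eq: normal}
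\rho_\tau(y)\leq2L\tau/\sqrt n\quad\mbox{for all }\tau\geq(q+\varepsilon)^n.
\end{equation}
\end{prop}
\begin{proof}
Let $y$ be $\delta$--spread with $\|y\|_2=2\sqrt n/\delta$. At least $\delta^2n$ of its coordinates have modulus at least $2$,
so Lemma~\ref{l: LO} applies with $\ell=\delta^2n$ to every $x$ with $\|x-y\|_\infty\leq1$.
Together with \eqref{eq: fourier}, it gives for all such $x$
\begin{align}
\rho_t(x)&\leq Lt/\sqrt n&&\mbox{if }t\geq1,\label{eq: large t}\\
\rho_t(x)&\leq\frac t2\Big(\frac{e\CLO}{\delta\sqrt n}+R_t(x)\Big)&&\mbox{if }t>0.\label{eq: split}
\end{align}

Suppose that $y$ violates \eqref{eq: normal}. By monotonicity of $\rho_t$, we then have $\rho_t(y)>Lt/\sqrt n$ for some $t$ of the form
$2^j(q+\varepsilon)^n$ with an integer $j\geq0$. By \eqref{eq: large t}, any such $t$ is less than $1$; as $q\geq1/2$,
this leaves at most $n$ possible values. Take the largest such $t$, and put $h:=t/\sqrt n$. Then
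$$Lh<\rho_t(y)\leq\rho_{2t}(y)\leq2Lh.$$
By Lemma~\ref{l: stable}, with $\Prob_u$--probability at least $11/12$ the point $x=y+u_h$ satisfies $Lh/4<\rho_t(x)\leq8Lh$.
Since $\|u_h\|_2\leq1/2$, we may apply \eqref{eq: split}, and by the choice of $L$ the lower bound on $\rho_t(x)$
forces $R_t(x)\geq n^{-1/2}$. Thus $y$ is $h$--surrounded by the non-random set
$$D_t:=\big\{x\in\R^n:\;\|x\|_2\leq3\sqrt n/\delta,\;\;R_t(x)\geq n^{-1/2},\;\;\rho_t(x)\leq8Lh\big\}.$$

Now fix one of the possible values of $t$. Corollary~\ref{c: rare} gives $\vol D_t\leq n^{-cn}$, and $h^{-1}\leq2^n\sqrt n$.
By Lemma~\ref{l: volume}, the probability that $\ker A$ contains a point which is $h$--surrounded by $D_t$ is at most
$$3e^{4n}\,h^{-n}\,(8Lh)^{n-1}\,n^{-cn}\leq3\sqrt n\,(16e^4L)^n\,n^{-cn}.$$
For large $n$, the sum of these bounds over all the values of $t$ is less than $2^{-n}$.
\end{proof}

The last step is the ``invertibility via distance'' argument of \cite{RV}.

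\begin{proof}[Proof of Theorem~A]
We may assume that $\varepsilon<p$ and, by taking $C_{p,\varepsilon}\geq1$, that $t\leq1$.
Take $\delta$ from Proposition~\ref{p: spread} and $L$ from Proposition~\ref{p: normal}, and let $n$ be large.
The entries of $M:=B_n(p)+s\,1_n1_n^\top$ are independent copies of $\xi$.
Denote its columns by $X_1,\dots,X_n$, and put $\Delta_j:=\dist(X_j,\spn\{X_l:l\neq j\})$.

Apply Proposition~\ref{p: spread} to the first $n-1$ rows of $M$. Outside an event of probability at most $(q+\varepsilon)^n$,
every unit vector $x$ with $\|Mx\|_2\leq t/\sqrt n$ is $\delta$--spread. Since $|x_j|\Delta_j\leq\|Mx\|_2$,
the existence of such a vector forces $\Delta_j\leq t/\delta$ for at least $\delta^2n$ indices $j$.
The $\Delta_j$ are identically distributed, so Markov's inequality for the number of these indices gives
\begin{equation}\label{eq: distance}
\Prob\big\{s_{\min}(M)\leq t/\sqrt n\big\}\leq(q+\varepsilon)^n+\delta^{-2}\,\Prob\{\Delta_n\leq t/\delta\}.
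\end{equation}

Next, let $A$ be the matrix with rows $X_1^\top,\dots,X_{n-1}^\top$, and choose, as a function of $A$,
a vector $Y\in\ker A$ with $\|Y\|_2=2\sqrt n/\delta$. If $\Delta_n\leq t/\delta$, then
$$|\langle X_n,Y\rangle|\leq\Delta_n\|Y\|_2\leq\tau:=2t\sqrt n/\delta^2+(q+\varepsilon)^n.$$
By Propositions~\ref{p: spread} and~\ref{p: normal}, the vector $Y$ satisfies \eqref{eq: normal} with probability at least
$1-(q+\varepsilon)^n-2^{-n}$. As $X_n$ is independent of $Y$, inequality \eqref{eq: small ball} yields
$$\Prob\{\Delta_n\leq t/\delta\}\leq(q+\varepsilon)^n+2^{-n}+\frac{4L\tau}{\sqrt n}
\leq(2+4L)(q+\varepsilon)^n+\frac{8L}{\delta^2}\,t.$$
Substituting this into \eqref{eq: distance}, we get for large $n$
$$\Prob\big\{s_{\min}(M)\leq t/\sqrt n\big\}\leq(1-p+2\varepsilon)^n+8L\delta^{-4}\,t.$$
The numbers $\delta$ and $L$ and the lower bound on $n$ depend only on $p$ and $\varepsilon$.
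Replacing $\varepsilon$ by $\varepsilon/2$ gives the theorem.
\end{proof}

\end{document}
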